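\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\tM}{\widetilde M}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the existence of soap films via covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brakke modelled soap films on a link $\Gamma$ by fundamental domains of least perimeter in finite covers of $\R^3\setminus\Gamma$. Tissot recently used concentration compactness to show that such domains exist in every normal cover, that their boundaries project to $(\M,0,\infty)$-minimal sets, and that one can also minimise over the cover. We give a short proof of these theorems. Ekeland's principle turns any minimising sequence into one whose projected boundaries satisfy the monotonicity formula. We take the limit of these boundaries in $\R^3$, and lift to a cover only at the end. The same argument handles a fixed cover and a varying one. We also observe that the minimum over fully spanning covers is attained by a finite cover, which answers a question of Tissot.
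\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\R^3$ be a smooth link, let $M=\R^3\setminus\Gamma$, and let $G=\pi_1(M)$. Soap films on $\Gamma$ are modelled by Almgren's \textbf{$(\M,0,\infty)$-minimal sets} \cite{Alm76} (see Definition \ref{def:almgren}), whose singularities were classified by Taylor \cite{Tay76}. Brakke \cite{Bra95} produced such sets by minimising perimeter among the fundamental domains of a finite cover of $M$. Tissot \cite{Tis26} extended the construction to normal covers of any degree, and proved that there is an optimal cover. The purpose of this paper is to give a simpler proof of Tissot's theorems.

For a normal subgroup $H$ of $G$, let $p:\tM(H)\to M$ be the associated cover. A \textbf{fundamental domain} is a measurable set $D\subset\tM(H)$ that meets almost every fibre exactly once. We write $P(D)$ for its perimeter, $\partial^*D$ for its reduced boundary, and $I(H)$ for the infimum of $P(D)$ over all fundamental domains in $\tM(H)$. The \textbf{projected boundary} of $D$ is the closed set $\Sigma(D):=\overline{p(\partial^*D)}\subset\R^3$. As in \cite{Par92,Tis26}, a closed set $K\subset\R^3$ \textbf{spans $\Gamma$ modulo $H$} if every loop in $M\setminus K$ belongs to $H$.

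\begin{theorem}\label{thm:fixed}
Let $H$ be a proper normal subgroup of $G$. Then $\tM(H)$ contains a fundamental domain $D$ with $P(D)=I(H)$. For every such $D$, the set $\Sigma(D)$ has positive and finite area $I(H)/2$, spans $\Gamma$ modulo $H$, is $(\M,0,\infty)$-minimal with respect to $\Gamma$, and has least area among all closed sets spanning $\Gamma$ modulo $H$.
\end{theorem}

This is \cite[Theorem 1.1]{Tis26}, except that the competitors in the last assertion are no longer required to be $(\M,0,\infty)$-minimal.

Next we let the cover vary. We keep the terminology of \cite{Tis26}: a \textbf{meridian} is a loop in $M$ whose linking numbers with the components of $\Gamma$ are all $0$, except for one which is $1$, and a subgroup of $G$ without meridians is \textbf{fully spanning}.

\begin{theorem}\label{thm:varying}
Let $\Pi$ be one of the following families of normal subgroups of $G$:
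\begin{enumerate}
\item[(a)] those that are fully spanning;
\item[(b)] those that are disjoint from a given non-empty set $\mathcal C\subset G\setminus\{1\}$;
\item[(c)] those that are proper.
\end{enumerate}
Then there is $H\in\Pi$ such that $I(H)\le I(H')$ for all $H'\in\Pi$.
\end{theorem}

\begin{corollary}\label{cor:sets}
For each such $\Pi$, the closed sets that span $\Gamma$ modulo some member of $\Pi$ include one that has least area and is $(\M,0,\infty)$-minimal with respect to $\Gamma$.
\end{corollary}

Case (a) gives \cite[Theorem 1.2 and Corollary 1.3]{Tis26}, case (b) gives \cite[Corollary 1.6]{Tis26}, and case (c) is the form of the result stated in the abstract of that paper. It is asked in \cite[Section 1.1]{Tis26} whether the minimum in case (a) is attained by a finite cover. Because meridians are defined by linking numbers, this has an elementary answer.

\begin{proposition}\label{prop:finite}
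In Theorem \ref{thm:varying}(a), one can choose $H$ so that $G/H$ is finite and abelian.
\end{proposition}

We do not treat non-normal covers, and we do not revisit the supplementary results \cite[Propositions 1.4 and 1.5]{Tis26}.

\subsection{An example}
Let $\Gamma$ be a round circle and let $g$ generate the deck group $\Z$ of the universal cover. Cutting $M$ along the flat disk and lifting gives a fundamental domain $D$. The domains $g^kD$ all have the same perimeter, but they converge locally to the empty set. This escape along the fibres is the difficulty with infinite covers, and in general different parts of a domain may escape in different ways. The projected boundary of $g^kD$, however, is the same disk for every $k$. This suggests taking limits in the base.

\subsection{Comparison with the literature and main ideas}
Over a compact base, fundamental domains of least boundary area were constructed by Choe \cite{Cho89} and, by means of the concentration compactness of \cite{NPST22}, by Cesaroni and Novaga \cite{CN24}. The proof in \cite{Tis26} develops the second method. It lifts a minimising sequence to the universal cover, follows each escaping piece, sorts the pieces into equivalence classes, and reassembles their limits. It then proves lower semicontinuity for a perimeter measured in regions that change with the subgroup.

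Our proof does not ask the minimising sequence to converge in any cover. It has three steps.
\begin{enumerate}
\item By Ekeland's principle, the $k$-th domain can be replaced by a domain $D_k$ that minimises perimeter up to $1/k$ times the volume of the change. This uses only the completeness of $L^1$, so the number of sheets plays no role.
\item The set $p(\partial^*D_k)$ then has mean curvature at most $1/k$. By monotonicity, it has area at least $e^{-r/k}\pi r^2$ in every ball $B(y,r)\subset M$ centred on it.
\item As the constant $\pi$ is sharp, along a subsequence these sets accumulate on a closed set $K$ of area at most $\frac12\liminf P(D_k)$. A loop that misses $K$ misses $\Sigma(D_k)$ for large $k$, so $K$ spans. Lifting $M\setminus K$ gives the minimiser.
\end{enumerate}
The minimiser can be compared with every closed spanning set, and this also shortens the proof of its properties. We need neither Taylor's regularity theorem, nor the isoperimetric inequality in tubes, nor the push-forward of $BV$ functions, all of which are used in \cite{Tis26}.

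As Tissot points out, the least-area spanning set can also be obtained from De Lellis, Ghiraldin and Maggi \cite[Theorem 4]{DGM17}, who generalised a result of Harrison and Pugh \cite{HP16}. That theorem is more general than ours. Its proof uses Preiss' rectifiability theorem, the sharp isoperimetric inequality on the sphere, and the existence and regularity of minimal partitions in Whitney cubes. We use neither the theorem nor these tools, because step (2) gives the sharp density bound before the limit is taken.

The individual ingredients are known. The variational principle is Ekeland's \cite{Eke74}. Its use to obtain density bounds along a minimising sequence for Plateau's problem appears, for currents, in Ambrosio and Kirchheim \cite[Section 10]{AK00}. The plan of improving a minimising sequence until area is lower semicontinuous under Hausdorff convergence goes back to Reifenberg \cite{Rei60}; see also \cite{Feu09}. The monotonicity computation is the standard one \cite{All72}, \cite[\S17]{Sim83}, and \cite{Tis26} applies monotonicity to exact minimisers after proving that they exist. Section \ref{sec:domains} is a shortened version of the correspondence between domains and surfaces in \cite{Tis26}, and the degree argument in Lemma \ref{lem:deform} is from the proof of \cite[Theorem 4]{DGM17}. Our contribution is to combine steps (1)--(3) so that they replace the compactness theory for fundamental domains. Everything we use is proved below, apart from the textbook facts in Section \ref{sec:prelim}.

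\subsection{Outline}
Section \ref{sec:domains} passes between fundamental domains and spanning sets. Section \ref{sec:existence} carries out the three steps above. Section \ref{sec:properties} studies the projected boundary of a minimiser, and Section \ref{sec:proofs} deduces the results stated in this introduction.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and setup}
Balls $B(x,r)$ are open, $|\cdot|$ denotes volume, and area means the Hausdorff measure $\Haus^2$. The link $\Gamma$ consists of $m\ge1$ disjoint smooth closed curves. Thus $\Haus^2(\Gamma)=0$, the open set $M$ is connected, and $G$ is finitely generated \cite[Chapter 11]{Lic97}. The letter $H$ always denotes a normal subgroup of $G$.

\subsection{Relevant topology}
We refer to \cite[Section 1.3]{Hat02} for covering spaces. Since $H$ is normal, whether a loop \textbf{belongs to $H$} depends only on its free homotopy class in $M$. It does so exactly when one, and then each, of its lifts to $\tM(H)$ is closed. If all loops in a connected open set $U\subset M$ belong to $H$, then $p$ has a continuous section over $U$. We give $\tM(H)$ the pulled-back metric. The preimage of a ball $B\subset M$ is then a countable disjoint union of \textbf{sheets} $B_i$, each mapped isometrically onto $B$.

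Let $\varphi:\R^3\to\R^3$ be continuous and let $U$ be bounded and open. The Brouwer degree $y\mapsto\deg(\varphi,U,y)$ is locally constant on $\R^3\setminus\varphi(\partial U)$. It vanishes if $y\notin\varphi(U)$. It equals $1$ if $y\in U$, $\varphi^{-1}(y)=\{y\}$, and $\varphi$ is the identity near $y$. See \cite[Theorem 3.1]{Dei85}.

\subsection{Relevant geometric measure theory}
The perimeter $P(E)\in[0,\infty]$ is the total variation of the distributional gradient $\nabla\one_E$. It is lower semicontinuous under $L^1_{\mathrm{loc}}$ convergence. We use the following facts. The first three are local, so they also hold in $\tM(H)$.
\begin{enumerate}
\item[(F1)] If $E$ has locally finite perimeter, then $\partial^*E\subset\partial E$ is a countably $2$-rectifiable Borel set and $|\nabla\one_E|=\Haus^2\res\partial^*E$. At every $y\in\partial^*E$, the set $E$ has volume density $1/2$, and $\Haus^2(\partial^*E\cap B(y,\rho))/\pi\rho^2\to1$ as $\rho\to0$ \cite[Corollary 15.8 and Theorem 15.9]{Mag12}.
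\item[(F2)] An open set whose boundary has locally finite area has locally finite perimeter \cite[Proposition 3.62]{AFP00}.
\item[(F3)] If $E$ has locally finite perimeter and $\psi$ is a diffeomorphism, then $\psi(E)$ has locally finite perimeter and $\partial^*\psi(E)=\psi(\partial^*E)$ up to an $\Haus^2$-null set \cite[Proposition 17.1]{Mag12}.
\item[(F4)] If $S\subset\R^3$ is countably $2$-rectifiable of finite area and $\psi_t$ is the flow of $X\in C_c^\infty(\R^3;\R^3)$, then $\frac{\mathrm d}{\mathrm dt}\big|_{t=0}\Haus^2(\psi_t(S))=\int_S\dv_SX\diff\Haus^2$, where $\dv_S$ is the tangential divergence \cite[\S16]{Sim83}.
\item[(F5)] If $\mu$ is a Radon measure on $\R^3$ and $\limsup_{r\to0}\mu(B(x,r))/\pi r^2\ge1$ at every point $x$ of a Borel set $A$, then $\Haus^2(A)\le\mu(A)$ \cite[Theorem 6.4]{Mag12}.
\end{enumerate}

\section{Fundamental domains and spanning sets}\label{sec:domains}

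The deck group of $\tM(H)$ is countable and acts simply transitively on each fibre. Our definition of a fundamental domain $D$ therefore agrees with \cite[Definition 3.1]{Tis26}, which asks that the translates of $D$ partition $\tM(H)$ up to null sets. For a ball $B\subset M$ with sheets $B_i$, we call the sets $E_i:=p(D\cap B_i)$ the \textbf{cells} of $D$ over $B$. They partition $B$ up to null sets. When $D$ has locally finite perimeter we put
\[
S(D):=p(\partial^*D),\qquad\text{so that}\qquad \Sigma(D)=\overline{S(D)}\quad\text{and}\quad S(D)\cap B=\bigcup_i\partial^*E_i .
\]
Here and below, gradients and reduced boundaries of cells are taken in the open set $B$. In particular $S(D)$ is a countably $2$-rectifiable Borel set.

The first lemma is the usual double counting of interfaces in a partition; compare \cite[Lemma 1.4]{CT91} and \cite[Proposition 3.6]{Tis26}.

\begin{lemma}\label{lem:count}
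Let $D$ be a fundamental domain of locally finite perimeter. Then each fibre contains at most two points of $\partial^*D$, and $P(D)=2\Haus^2(S(D))$.
\end{lemma}

\begin{proof}
Let $N(x)$ be the number of points of $\partial^*D$ above $x$. Since $p$ is a local isometry, $P(D)=\int_{S(D)}N\diff\Haus^2$. On a ball $B\subset M$ we have $N=\sum_i\one_{\partial^*E_i}$. At most two cells can have density $1/2$ at the same point, so $N\le2$ and $P(D)\le2\Haus^2(S(D))$.

For the reverse inequality we may assume $P(D)<\infty$. Then the series $\sum_i\nabla\one_{E_i}$ converges in total variation on $B$, and its sum is zero because $\sum_i\one_{E_i}=1$ in $L^1(B)$. On the set $A_i:=\partial^*E_i\cap\{N=1\}$ all terms other than the $i$-th vanish. Hence so does the $i$-th, that is, $\Haus^2(A_i)=0$. Thus $N=2$ at $\Haus^2$-almost every point of $S(D)$.
\end{proof}

\begin{lemma}\label{lem:span}
If $D\subset\tM(H)$ is a fundamental domain of finite perimeter, then $\Sigma(D)$ spans $\Gamma$ modulo $H$.
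\end{lemma}

\begin{proof}
On the open set $p^{-1}(M\setminus\Sigma(D))$ we have $\nabla\one_D=0$, so there $\one_D$ agrees almost everywhere with a locally constant function $u$. Over any ball in $M\setminus\Sigma(D)$, the function $u$ equals $1$ on exactly one sheet. So it equals $1$ at exactly one point of every fibre over $M\setminus\Sigma(D)$. Lift a loop in $M\setminus\Sigma(D)$, starting at such a point. Then $u=1$ along the whole lift, which therefore ends where it began.
\end{proof}

\begin{lemma}\label{lem:lift}
If a closed set $K$ of finite area spans $\Gamma$ modulo $H$, then there is a fundamental domain $D\subset\tM(H)$ with $P(D)\le2\Haus^2(K)$.
\end{lemma}

\begin{proof}
Choose a continuous section of $p$ over each component of $M\setminus K$, and let $D$ be the union of their images. Over any ball in $M\setminus K$, the set $D$ consists of exactly one sheet. Hence $D$ is open and $\partial D\subset p^{-1}(K)$. Since $|K|=0$, it is a fundamental domain. By (F2) it has locally finite perimeter, and $S(D)\subset K$. Now apply Lemma \ref{lem:count}.
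\end{proof}

\begin{corollary}\label{cor:finite}
$I(H)<\infty$ for every $H$.
\end{corollary}

\begin{proof}
The cone $K=\{tx:x\in\Gamma,\ 0\le t\le1\}$ is compact and has finite area. If a loop $\alpha$ misses $K$, then it misses the origin, and $\lambda\alpha$ misses $\Gamma$ for all $\lambda\ge1$. For large $\lambda$, the loop $\lambda\alpha$ lies in the simply connected exterior of a ball containing $\Gamma$. So $\alpha$ is contractible in $M$, and Lemma \ref{lem:lift} applies to $K$.
\end{proof}

\section{Almost minimisers and the existence of minimising fundamental domains}\label{sec:existence}

\begin{definition}
Let $\e>0$. A fundamental domain $D\subset\tM(H)$ of finite perimeter is \textbf{$\e$-minimal} if
\begin{equation}\label{eq:almost}
P(D)\le P(D')+\e|D\triangle D'|\qquad\text{for every fundamental domain }D'\subset\tM(H).
\end{equation}
\end{definition}

Such domains exist by Ekeland's principle \cite{Eke74}. We include the usual proof, specialised to our setting.

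\begin{proposition}\label{prop:ekeland}
For every fundamental domain $D_0\subset\tM(H)$ of finite perimeter and every $\e>0$, there is an $\e$-minimal $D\subset\tM(H)$ with $P(D)\le P(D_0)$.
\end{proposition}

\begin{proof}
For fundamental domains in $\tM(H)$, write $D'\preceq D''$ if $P(D')+\e|D'\triangle D''|\le P(D'')$. This relation is reflexive and transitive. Inductively choose $D_{j+1}\preceq D_j$ such that
\[
P(D_{j+1})\le\inf\{P(D'):D'\preceq D_j\}+2^{-j}.
\]
Then $\e\sum_j|D_{j+1}\triangle D_j|\le P(D_0)$. Apply the Borel--Cantelli lemma to the sets $p(D_{j+1}\triangle D_j)$: for almost every $x\in M$, the unique point of $D_j$ above $x$ is eventually independent of $j$. Hence $D:=\bigcup_n\bigcap_{j\ge n}D_j$ is a fundamental domain, and $|D\triangle D_j|\le\sum_{l\ge j}|D_{l+1}\triangle D_l|\to0$.

Letting $l\to\infty$ in $D_l\preceq D_j$ and using lower semicontinuity, we get $D\preceq D_j$ for all $j$. In particular $P(D)\le P(D_0)$. If $D'\preceq D$, then $D'\preceq D_j$, so $P(D)\le P(D_{j+1})\le P(D')+2^{-j}$ for all $j$, and \eqref{eq:almost} follows. If $D'\not\preceq D$, then \eqref{eq:almost} holds by the definition of $\preceq$.
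\end{proof}

The next estimate does not depend on the cover.

\begin{proposition}\label{prop:density}
Let $D$ be $\e$-minimal and let $S=S(D)$. If $y\in S$ and $B(y,r)\subset M$, then
\[
\Haus^2(S\cap B(y,r))\ge e^{-\e r}\pi r^2 .
\]
\end{proposition}

\begin{proof}
Let $B=B(y,r)$, and let $E_i$ be the cells of $D$ over $B$.

\textit{Step 1:} We show that
\begin{equation}\label{eq:curvature}
\int_S\dv_SX\diff\Haus^2\le\e\int_S|X|\diff\Haus^2\qquad\text{for all }X\in C_c^\infty(B;\R^3).
\end{equation}
Let $\psi_t$ be the flow of $-X$, with $0<t\le1$. Let $D_t$ be obtained from $D$ by applying $\psi_t$ in every sheet over $B$. This is a fundamental domain, with cells $\psi_t(E_i)$ over $B$. By (F3) and Lemma \ref{lem:count}, $P(D_t)=2\Haus^2(\psi_t(S))$.

To estimate $|D\triangle D_t|$, note that every smooth function $u$ satisfies
\[
|u\circ\psi_{-t}-u|\le\int_0^t(|X||\nabla u|)\circ\psi_{-s}\diff s .
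\]
For $0\le s\le t$, the Jacobian of $\psi_s$ is at most $1+Ct$, where $C$ depends only on $X$. Therefore
\[
\int_B|u\circ\psi_{-t}-u|\le t(1+Ct)\int_B|X||\nabla u| .
\]
Applying this to mollifications of $\one_{E_i}$ and passing to the limit gives
\[
|\psi_t(E_i)\triangle E_i|\le t(1+Ct)\int_{\partial^*E_i}|X|\diff\Haus^2 .
\]
We sum over $i$. Each point lies in at most two of the sets $\partial^*E_i$, so \eqref{eq:almost} with $D'=D_t$ yields
\[
2\Haus^2(S)\le2\Haus^2(\psi_t(S))+2\e t(1+Ct)\int_S|X|\diff\Haus^2 .
\]
Subtract $2\Haus^2(\psi_t(S))$, divide by $2t$, and let $t\to0$. By (F4), this gives \eqref{eq:curvature}.

\textit{Step 2:} We deduce the estimate. Let $\eta:[0,\infty)\to[0,1]$ be smooth, non-increasing, equal to $1$ near $0$, and compactly supported in $[0,1)$. For $0<\rho\le r$, write $\tau=|z-y|/\rho$ and put
\[
X(z)=\eta(\tau)(z-y),\qquad f(\rho)=\int_S\eta(\tau)\diff\Haus^2(z).
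\]
Since $\eta'\le0$, we have $\dv_SX\ge2\eta(\tau)+\tau\eta'(\tau)$. Also $|X|\le\rho\,\eta(\tau)$. Hence \eqref{eq:curvature} gives $2f-\rho f'\le\e\rho f$, which says that $e^{\e\rho}\rho^{-2}f(\rho)$ is non-decreasing. Letting $\eta$ increase to $\one_{[0,1)}$, we obtain
\[
e^{\e r}\,\frac{\Haus^2(S\cap B(y,r))}{r^2}\ge\frac{\Haus^2(S\cap B(y,\rho))}{\rho^2}.
\]
Finally, $y\in\partial^*E_i\subset S$ for some $i$. By (F1), the lower limit of the right hand side as $\rho\to0$ is at least $\pi$.
\end{proof}

We now pass to the limit in the base.

\begin{lemma}\label{lem:limit}
Let $D_k\subset\tM(H_k)$ be $\e_k$-minimal, where $\e_k\to0$ and $L:=\liminf_kP(D_k)<\infty$. After passing to a subsequence, the closed set
\[
K:=\bigcap_nK_n,\qquad\text{where}\quad K_n:=\overline{\bigcup_{k\ge n}S(D_k)},
\]
satisfies $2\Haus^2(K)\le L$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:count}, the measure $\mu_k:=\Haus^2\res S(D_k)$ has mass $P(D_k)/2$. Pass to a subsequence along which $P(D_k)\to L$ and $\mu_k$ converges weakly-$*$ to a Radon measure $\mu$ on $\R^3$. Then $2\mu(\R^3)\le L$.

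Let $x\in K$, $B(x,r)\subset M$ and $0<s<s'<r$. For infinitely many $k$ there is $y_k\in S(D_k)$ with $B(y_k,s)\subset B(x,s')$. By Proposition \ref{prop:density},
\[
\mu(B(x,r))\ge\mu\big(\overline{B(x,s')}\big)\ge\limsup_k\mu_k\big(\overline{B(x,s')}\big)\ge\pi s^2 .
\]
Letting $s\to r$ gives $\mu(B(x,r))\ge\pi r^2$. By (F5), $\Haus^2(K)=\Haus^2(K\cap M)\le\mu(\R^3)$.
\end{proof}

For normal subgroups $H_k$, let $\liminf_kH_k:=\bigcup_n\bigcap_{k\ge n}H_k$. This is an increasing union of normal subgroups, and so is a normal subgroup.

\begin{theorem}\label{thm:existence}
Let $\Pi$ be a non-empty family of normal subgroups of $G$ such that $\liminf_kH_k\in\Pi$ for every sequence $(H_k)$ in $\Pi$. Then there are $H\in\Pi$ and a fundamental domain $D\subset\tM(H)$ with $P(D)=\inf_{H'\in\Pi}I(H')$.
\end{theorem}

\begin{proof}
The infimum $L$ is finite by Corollary \ref{cor:finite}. Choose $H_k\in\Pi$ and fundamental domains $D_k\subset\tM(H_k)$ of finite perimeter with $P(D_k)\to L$. By Proposition \ref{prop:ekeland}, we may assume that $D_k$ is $(1/k)$-minimal. Pass to the subsequence of Lemma \ref{lem:limit}, so that $2\Haus^2(K)\le L$, and let $H:=\liminf_kH_k\in\Pi$ along this subsequence.

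Let $\alpha$ be a loop in $M\setminus K$. Its image is compact and the closed sets $K_n$ decrease to $K$, so $\alpha$ misses some $K_n$. For every $k\ge n$ it therefore misses $\Sigma(D_k)$, and so belongs to $H_k$ by Lemma \ref{lem:span}. Thus $\alpha$ belongs to $H$, and $K$ spans $\Gamma$ modulo $H$. Lemma \ref{lem:lift} gives a fundamental domain $D\subset\tM(H)$ with $P(D)\le L$. Equality holds by the definition of $L$.
\end{proof}

\section{Properties of the projected boundary}\label{sec:properties}

We use Almgren's notion in the form given in \cite[Definition 5.2]{Tis26}.

\begin{definition}\label{def:almgren}
A \textbf{deformation in a ball $B$} is a Lipschitz map $\varphi:\R^3\to\R^3$ that sends $B$ into $B$ and fixes every point outside $B$. A closed set $\Sigma$ is \textbf{reduced} if it has positive area in every ball centred on it. A non-empty reduced closed set $\Sigma$ of finite area is \textbf{$(\M,0,\infty)$-minimal with respect to $\Gamma$} if
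\[
\Haus^2(\Sigma\cap B)\le\Haus^2(\varphi(\Sigma\cap B))
\]
for every ball $B$ with $\overline B\subset M$ and every deformation $\varphi$ in $B$.
\end{definition}

Deformations preserve spanning. The proof follows \cite[proof of Theorem 4, step three]{DGM17}.

\begin{lemma}\label{lem:deform}
Let $K$ be a closed set spanning $\Gamma$ modulo $H$, and let $\varphi$ be a deformation in a ball $B$ with $\overline B\subset M$. Then $\varphi(K)$ is closed and spans $\Gamma$ modulo $H$.
\end{lemma}

\begin{proof}
The set $\varphi(K)=(K\setminus B)\cup\varphi(K\cap\overline B)$ is closed and agrees with $K$ outside $B$. Take a ball $B'$ with $\overline B\subset B'\subset M$, and let $\alpha$ be a loop in $M\setminus\varphi(K)$. If $\alpha$ lies in $B'$ it is contractible, and if it lies in $M\setminus\overline B$ it misses $K$. In both cases it belongs to $H$. Otherwise, by the Lebesgue number lemma, we can divide $\alpha$ into finitely many arcs lying alternately in $M\setminus\overline B$ and in $B'$. Those of the first kind miss $K$.

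Let $\beta$ be an arc of the second kind. Its endpoints $a,b$ lie in $B'\setminus(\overline B\cup K)$. Each is its own only preimage under $\varphi$, and $\varphi$ is the identity near both. Let $U$ be the component of $B'\setminus K$ containing $a$. The arc $\beta$ misses $\varphi(\partial U)\subset\varphi(K)\cup\partial B'$, so
\[
\deg(\varphi,U,b)=\deg(\varphi,U,a)=1 .
\]
Thus $b\in\varphi(U)$, which forces $b\in U$. Replace $\beta$ by a path in $U$ from $a$ to $b$. As $B'$ is convex, this does not change the homotopy class of $\alpha$ in $M$. After all these replacements the loop misses $K$, so it belongs to $H$.
\end{proof}

\begin{proposition}\label{prop:properties}
Let $H\ne G$, let $D\subset\tM(H)$ be a fundamental domain with $P(D)=I(H)$, and let $\Sigma=\Sigma(D)$. Then:
\begin{enumerate}
\item[(i)] $\Sigma$ spans $\Gamma$ modulo $H$, has area $I(H)/2<\infty$, and has least area among the closed sets spanning $\Gamma$ modulo $H$;
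\item[(ii)] $\Sigma$ is reduced and has positive area;
\item[(iii)] $\Sigma$ is $(\M,0,\infty)$-minimal with respect to $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Corollary \ref{cor:finite} and Lemma \ref{lem:span}, $P(D)$ is finite and $\Sigma$ spans. The domain $D$ is $\e$-minimal for every $\e>0$, so Lemma \ref{lem:limit} applies to the constant sequence $D_k=D$ and gives $2\Haus^2(\Sigma)\le I(H)$. On the other hand, Lemma \ref{lem:lift} gives $I(H)\le2\Haus^2(K)$ for every closed set $K$ spanning $\Gamma$ modulo $H$, including $K=\Sigma$.

(ii) Every ball centred on $\Sigma$ contains a smaller ball in $M$ centred on $S(D)$, so $\Sigma$ is reduced by Proposition \ref{prop:density}. The empty set does not span modulo $H\neq G$. Hence $\Sigma$ is non-empty and, being reduced, has positive area.

(iii) Let $\varphi$ be a deformation in a ball $B$ with $\overline B\subset M$. By Lemma \ref{lem:deform} and (i),
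\[
\Haus^2(\Sigma)\le\Haus^2(\varphi(\Sigma))\le\Haus^2(\Sigma\setminus B)+\Haus^2(\varphi(\Sigma\cap B)).
\]
Subtract the finite quantity $\Haus^2(\Sigma\setminus B)$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Theorem \ref{thm:existence} with $\Pi=\{H\}$ gives a minimiser. Proposition \ref{prop:properties} gives the stated properties for every minimiser.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:varying}]
Each of the three families contains the trivial subgroup. By Theorem \ref{thm:existence}, it suffices to show that $H=\liminf_kH_k$ lies in $\Pi$ whenever all the $H_k$ do. Every finite subset of $H$ is contained in some $H_k$. So in case (b), $H$ contains no element of $\mathcal C$. Case (a) is the special case where $\mathcal C$ is the set of classes of meridians. In case (c), $H$ cannot contain a finite generating set of $G$, so $H\ne G$.
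\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sets}]
Take $H$ from Theorem \ref{thm:varying}. It is proper, so Theorem \ref{thm:fixed} provides a $(\M,0,\infty)$-minimal set $\Sigma$ of area $I(H)/2$ spanning $\Gamma$ modulo $H$. If a closed set $K$ spans $\Gamma$ modulo $H'\in\Pi$, then Lemma \ref{lem:lift} gives $2\Haus^2(K)\ge I(H')\ge I(H)=2\Haus^2(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $H$ and $\Sigma$ be as in the previous proof, for the family (a). The linking numbers with the components of $\Gamma$ define a homomorphism $\ell:G\to\Z^m$, and the meridians are the loops that $\ell$ sends to standard basis vectors. Since $H$ is fully spanning, these $m$ vectors have non-zero images in the finitely generated abelian group $A=\Z^m/\ell(H)$. If $n$ is a sufficiently large multiple of the order of the torsion subgroup of $A$, their images in the finite group $A/nA$ are still non-zero.

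Let $H'$ be the kernel of $G\to A/nA$. It is normal and fully spanning, and $G/H'$ is finite and abelian. Since $H\subset H'$, the set $\Sigma$ spans $\Gamma$ modulo $H'$. By Lemma \ref{lem:lift}, $I(H')\le2\Haus^2(\Sigma)=I(H)$, so $H'$ also attains the minimum.
\end{proof}

\end{document}
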